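\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label={\rm(\roman*)}, leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\M}{\mathbb M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic quadruples and special Moufang sets]{Harmonic quadruples and special Moufang sets:\\ von Staudt's theorem and abelian root groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a special Moufang set whose root groups have no involutions is determined by its harmonic quadruples. Its root groups are abelian as soon as one non-trivial left translation preserves these quadruples. We deduce the abelian root groups conjecture when all proper subgroups of the root group are locally cyclic. For an element of prime order $p\geq5$, we determine the group generated by its left translation, its right translation and its $\mu$-map. The conjecture itself remains open.
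\end{abstract}

\maketitle

\section{Introduction}

\emph{Moufang sets} are the Moufang buildings of rank one. In contrast with Moufang polygons, they have not been classified. Every Jordan division algebra gives rise to a Moufang set \cite{DW}, and so does every finite-dimensional structurable division algebra of characteristic not $2$ or $3$ \cite{BDS}. De Medts and Meulewaeter \cite{DM} have realized these examples on the inner ideals of the Tits--Kantor--Koecher Lie algebra. The main problem in the subject is to recover the algebra from the geometry.

The Jordan examples are \emph{special} in the sense of Timmesfeld \cite{T}, and their root groups are abelian. Segev \cite{S} has shown that proper Moufang sets with abelian root groups are special. The converse, that special Moufang sets have abelian root groups, is the \emph{abelian root groups conjecture}; see \cite{DS2,DST}. It holds if the root groups contain an involution, or if all $\mu$-maps are involutions \cite{DST}. It also holds if the root groups are solvable, by the irreducibility theorem of Segev and Weiss \cite{SW}.

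We set out to settle this conjecture and have not succeeded. What we obtain is a reconstruction theorem that holds without any commutativity assumption, a new criterion for commutativity, and a case of the conjecture.

Our approach is to use both regular representations of a root group $U$. The right translations $x\mapsto x+a$ are automorphisms of the Moufang set. The left translations $x\mapsto a+x$ need not be, but in a special Moufang set they satisfy the same braid relations with the $\mu$-maps. We measure the difference between the two by means of \emph{harmonic quadruples}, which are the images of the quadruples $(\infty,0;x,-x)$ under the little projective group.

\begin{maintheorem}
Let $\M=\M(U,\tau)$ be a special Moufang set such that $U$ has no involutions.
\begin{enumerate}
\item A bijection from $\M$ to another such Moufang set is an isomorphism if and only if it preserves harmonic quadruples (Theorem~\ref{staudt}).
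\item The group $U$ is abelian if and only if some non-trivial left translation preserves harmonic quadruples (Corollary~\ref{criterion}).
\item A harmonic quadruple in $U$ stays harmonic under left translation by any element of the subgroup generated by its differences. If every proper subgroup of $U$ is locally cyclic, then $U$ is abelian (Proposition~\ref{local} and Theorem~\ref{monster}).
\item Let $a\in U$ have prime order $p\geq5$. The two translations by $a$ and the map $\mu_a$ generate a direct product $\PSL_2(p)\times\Lambda$. The group $\Lambda$ is trivial if $U$ is abelian, and is $\PSL_2(p)$ or $\SL_2(p)$ otherwise (Theorem~\ref{product}).
\end{enumerate}
\end{maintheorem}

For projective lines over skew fields, part (i) is a form of the classical theorem of von Staudt and Hua \cite{H}. More generally, it is easy when $U$ is abelian; the content lies in the non-abelian case. The closest earlier result is due to De Medts, Segev and Tent \cite{DST}. They characterize the root groups of a special Moufang set as the regular normal subgroups of the point stabilizers, so they start from the little projective group. We start from the harmonic relation alone.

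Part (iii) applies to Ol'shanskii's Tarski monsters \cite{O}, whether periodic or torsion-free. Such groups are simple, so the irreducibility theorem says nothing about them. The projective lines over prime fields that we use throughout go back to \cite{T,DS}. The computation in Section~\ref{sec:rel} is in the spirit of the Dennis--Stein relations in Steinberg groups of rank one.

\subsection{Organization of the paper}
Section~\ref{sec:prel} collects the facts that we quote and introduces harmonic quadruples. In Section~\ref{sec:rel} we derive two relations between left and right translations. We prove (i) and (ii) in Section~\ref{sec:staudt}, (iii) in Section~\ref{sec:local} and (iv) in Section~\ref{sec:prime}.

\subsection{Assumptions}
Permutations act on the right, and $g^h=h^{-1}gh$. The group $U$ is written additively, although it need not be abelian, and $U^*=U\setminus\{0\}$. From Subsection~\ref{sub:harm} on, $\M$ is special and $U$ has no involutions.

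\section{Preliminaries}\label{sec:prel}

\subsection{Special Moufang sets}
We refer to \cite{DS2} for an introduction.

\begin{definition}
A \emph{Moufang set} is a set $X$ with $|X|\geq3$, together with permutation groups $U_x$, $x\in X$, called \emph{root groups}. Each $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$. The \emph{little projective group} $G=\langle U_x\mid x\in X\rangle$ is required to satisfy $U_x^g=U_{xg}$ for all $x\in X$ and $g\in G$. An \emph{isomorphism} is a bijection carrying root groups to root groups.
\end{definition}

As in \cite{DW}, we write $X=U\cup\{\infty\}$ and $U_\infty=\{\alpha_a\mid a\in U\}$, where $\alpha_a\colon x\mapsto x+a$. For $a\in U^*$, there is a unique element $\mu_a\in U_0\alpha_aU_0$ interchanging $0$ and $\infty$. For any $\mu$-map $\tau$ we have $U_0=U_\infty^\tau$, we write $\M=\M(U,\tau)$, and
\begin{equation}\label{mu}
\mu_a=\alpha_a\,\alpha_{-a\tau^{-1}}^{\tau}\,\alpha_{-(-a\tau^{-1})\tau}.
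\end{equation}
The \emph{Hua subgroup} $H=G_{0,\infty}$ is generated by the products $\mu_a\mu_b$ and consists of automorphisms of $U$. Moreover, $\mu_{-a}=\mu_a^{-1}$, and $\mu_{ah}=\mu_a^h$ for all $h\in H$.

\begin{notation}
For $a\in U$, we define the following permutations of $X$, all fixing $\infty$:
\[
\iota\colon x\mapsto-x,\qquad \lambda_a\colon x\mapsto a+x,\qquad
\kappa_a\colon x\mapsto-a+x+a,\qquad \sigma_a\colon x\mapsto a+x+a.
\]
Notice that $\alpha_a^\iota=\lambda_{-a}$ and that every $\lambda_b$ commutes with every $\alpha_a$.
\end{notation}

\begin{definition}
We call $\M$ \emph{special} if $\iota$ commutes with $\tau$. Since $\iota$ centralizes $H$, it then commutes with all $\mu$-maps.
\end{definition}

\begin{theorem}\label{known}
Let $\M$ be special and let $a\in U^*$.
\begin{enumerate}
\item {\rm(\cite[\S4]{DS})} We have $a\mu_a=-a=a\mu_{-a}$.
\item {\rm(\cite[\S4]{DS})} The order of $a$ is either a prime $p$ or infinite; set $F_a=\mathbb F_p$ or $F_a=\mathbb Q$, respectively. If $a\cdot n\neq0$, then there is a unique $b\in U$ with $b\cdot n=a$. This defines an injective homomorphism $F_a\to U\colon s\mapsto a\cdot s$. We have $(a\cdot s)\tau=(a\tau)\cdot s^{-1}$ for all $s\neq0$ and all $\mu$-maps $\tau$.
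\item {\rm(\cite{DST})} If $U$ contains an involution, then $U$ has exponent $2$.
\item {\rm(\cite{DST})} The group $U$ is abelian if and only if $\mu_b^2=1$ for all $b\in U^*$.
\item {\rm(\cite{SW})} If $U$ does not have exponent $2$, then its only $H$-invariant subgroups are $0$ and $U$.
\end{enumerate}
\end{theorem}

\subsection{Harmonic quadruples}\label{sub:harm}
From now on, $\M$ is special and $U$ has no involutions. In particular, $U$ is uniquely $2$-divisible.

\begin{lemma}\label{scalars}
Let $a\in U^*$ and $r,s\in F_a^\times$. Then
\begin{enumerate}
\item $(a\cdot r)\mu_{a\cdot s}=-a\cdot s^2r^{-1}$;
\item $\mu_a=\alpha_a\,\alpha_a^{\mu_a}\,\alpha_a$;
\item $\alpha_{a\cdot s}^{\mu_{a\cdot s}}=\alpha_{a\cdot s^{-1}}^{\mu_a}$ and $\kappa_{a\cdot s}^{\mu_{a\cdot s}}=\kappa_{a\cdot s^{-1}}^{\mu_a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $a\cdot r=(a\cdot s)\cdot rs^{-1}$ and apply Theorem~\ref{known}(i) and (ii). For (ii), take $\tau=\mu_a$ in \eqref{mu}. By (i), the automorphism $\mu_{a\cdot s}\mu_a^{-1}$ of $U$ maps $a\cdot s$ to $a\cdot s^{-1}$, which gives (iii).
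\end{proof}

\begin{definition}
Let $p,q\in X$ be distinct and choose $g\in G$ with $\infty g=p$ and $0g=q$. We set $\iota_{p,q}=\iota^g$. This does not depend on $g$, because $\iota$ centralizes $H$. A quadruple $(p,q;r,s)$ of distinct points is \emph{harmonic} if $s=r\iota_{p,q}$.
\end{definition}

Any three distinct points extend to a unique harmonic quadruple. Hence the permutations of $X$ preserving harmonic quadruples form a group $\Gamma$, and $G\leq\Gamma$. For $g\in\Gamma$ we have $\iota_{p,q}^g=\iota_{pg,qg}$. For $q\in U$, we have
\begin{equation}\label{refl}
x\,\iota_{\infty,q}=q-x+q\qquad\text{for all }x\in U.
\end{equation}

We call $C_a=\{\infty\}\cup a\cdot F_a$ the \emph{circle} of $a\in U^*$, and we identify it with the projective line over $F_a$.

\begin{lemma}\label{circle}
A quadruple of distinct points of $C_a$ is harmonic if and only if its cross ratio is $-1$. In particular, a harmonic quadruple in $X$ stays harmonic if we interchange its two pairs, or the two points within a pair.
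\end{lemma}
\begin{proof}
By Lemma~\ref{scalars}(i), the maps $\alpha_{a\cdot s}$ and $\mu_a$ generate a subgroup of $G$ inducing $\PSL_2(F_a)$ on $C_a$. This action is doubly transitive and preserves cross ratios. We may therefore assume that the first two points are $\infty$ and $0$, and then the first claim is clear. The second follows because every harmonic quadruple is the image under $G$ of one contained in some $C_a$.
\end{proof}

\begin{lemma}\label{own}
The reflection $\iota_{\infty,d}$, $d\in U$, maps every harmonic quadruple containing $\infty$ or $d$ to a harmonic quadruple. Every left translation maps harmonic quadruples containing $\infty$ to harmonic quadruples.
\end{lemma}
\begin{proof}
By Lemma~\ref{circle} and \eqref{refl}, a harmonic quadruple containing $\infty$ can be reordered as $(\infty,q;x,q-x+q)$. Both $\iota$ and the left translations map it to a quadruple of the same form. Since $\iota$ commutes with $\tau\in G$, it also preserves harmonicity of quadruples containing $0$. Now conjugate by $\alpha_d\in G$.
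\end{proof}

\section{Left and right translations}\label{sec:rel}

\begin{notation}\label{fix}
For a fixed $a\in U^*$, we write
\[
\mu=\mu_a,\quad z=\mu^2,\quad \alpha=\alpha_a,\quad \alpha'=\lambda_{-a},\quad \beta=\alpha^\mu,\quad \beta'=(\alpha')^\mu,
\]
and $E=\langle\alpha,\alpha',\mu\rangle$. We also set
\[
\kappa=\kappa_a=\alpha\alpha',\quad \sigma=\sigma_a=\alpha\alpha'^{-1},\quad
\hat\kappa=\kappa^\mu=\beta\beta',\quad \hat\sigma=\sigma^\mu=\beta\beta'^{-1}.
\]
When $a$ varies, we write $\hat\kappa_a$ for $\hat\kappa$.
\end{notation}

The element $z\in H$ is an automorphism of $U$ fixing $a$, so it is central in $E$. In particular, conjugation by $\mu$ interchanges $\kappa$ with $\hat\kappa$ and $\sigma$ with $\hat\sigma$. Notice that $\hat\kappa$ fixes $\infty$, $0$ and $a$.

\begin{proposition}\label{relations}
We have
\begin{gather}
\hat\kappa\,\alpha\,\hat\kappa\,\alpha'=z,\label{rel1}\\
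[\kappa,\hat\sigma]=1=[\hat\kappa,\sigma].\label{rel2}
\end{gather}
\end{proposition}
\begin{proof}
By Lemma~\ref{scalars}(ii), $\mu=\alpha\beta\alpha$. Conjugating by $\iota$, which commutes with $\mu$, gives $\mu=\alpha'\beta'\alpha'$. Hence
\[
\beta=\alpha^{-1}\mu\alpha^{-1}\qquad\text{and}\qquad\beta'=\alpha'^{-1}\mu\alpha'^{-1}.
\]
It follows that
\[
\hat\kappa=\beta\beta'=\alpha^{-1}\mu\kappa^{-1}\mu\alpha'^{-1}=\alpha^{-1}z\hat\kappa^{-1}\alpha'^{-1},
\]
which is \eqref{rel1}.

Since $\alpha$ and $\alpha'$ commute, so do $\beta$ and $\beta'$. We can therefore compute $\hat\sigma$ in two ways:
\begin{align*}
\hat\sigma&=\beta\beta'^{-1}=\alpha^{-1}\mu\sigma^{-1}\mu^{-1}\alpha'=\alpha^{-1}\hat\sigma^{-1}\alpha',\\
\hat\sigma&=\beta'^{-1}\beta=\alpha'\mu^{-1}\sigma^{-1}\mu\alpha^{-1}=\alpha'\hat\sigma^{-1}\alpha^{-1}.
\end{align*}
Comparing the right-hand sides gives $\hat\sigma^{-1}\kappa=\kappa\hat\sigma^{-1}$. Conjugating by $\mu$ completes the proof of \eqref{rel2}.
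\end{proof}

\section{Von Staudt's theorem}\label{sec:staudt}

For $p\in X$, let $S_p$ be the group generated by all products $\iota_{p,q}\iota_{p,r}$. It depends only on the harmonic quadruples. In particular, it is normalized by the stabilizer of $p$ in $\Gamma$.

\begin{lemma}\label{twosided}
We have $S_\infty=\{\lambda_b\alpha_c\mid b,c\in U\}$.
\end{lemma}
\begin{proof}
By \eqref{refl}, $\iota_{\infty,0}\,\iota_{\infty,q}=\sigma_q$, so $S_\infty$ is generated by the maps $\sigma_q=\lambda_q\alpha_q$. If $U$ is abelian, the claim follows from $2$-divisibility. Otherwise, $U=[U,U]$ by Theorem~\ref{known}(v). Since
\[
\sigma_b\,\sigma_c\,\sigma_{b+c}^{-1}=\lambda_{-c-b+c+b},
\]
the group $S_\infty$ contains all left translations, and hence also all right translations.
\end{proof}

The next result is the main step.

\begin{proposition}\label{key}
If $\lambda_b\in\Gamma$ for some $b\in U^*$, then $U$ is abelian.
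\end{proposition}
\begin{proof}
The elements $b\in U$ with $\lambda_b\in\Gamma$ form an $H$-invariant subgroup. By Theorem~\ref{known}(v), all left translations belong to $\Gamma$.

Let $a\in U^*$ and use Notation~\ref{fix}. Then $E\leq\Gamma$. Since $\hat\kappa$ fixes $\infty$, it normalizes $S_\infty$, which contains $\alpha$ and $\alpha'$ by Lemma~\ref{twosided}. By \eqref{rel1},
\[
\hat\kappa^2=z\,\alpha'^{-1}(\alpha^{\hat\kappa})^{-1}\in zS_\infty.
\]
Both $\hat\kappa$ and $z$ fix $0$, and an element of $S_\infty$ fixing $0$ is an inner automorphism of $U$. Hence $\hat\kappa_a^2\in\Aut(U)$ for all $a\in U^*$. By Lemma~\ref{scalars}(iii),
\begin{equation}\label{square}
\hat\kappa_a=(\hat\kappa_{a\cdot2})^2,
\end{equation}
so $\hat\kappa_a$ is itself an automorphism of $U$.

This automorphism fixes $a$, so it commutes with $\alpha$ and $\alpha'$, and hence with $\kappa$. Now \eqref{rel1} becomes $\hat\kappa^2\kappa=z$. Conjugating by $\mu$ gives $\kappa^2\hat\kappa=z$. Therefore
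\[
\hat\kappa_a=\kappa_a\quad\text{and}\quad\mu_a^2=\kappa_a^3\qquad\text{for all }a\in U^*.
\]
Substituting the first equality in \eqref{square}, we get $\kappa_a=\kappa_{a\cdot2}^2=\kappa_a^4$. Thus $\mu_a^2=1$ for all $a\in U^*$, and $U$ is abelian by Theorem~\ref{known}(iv).
\end{proof}

\begin{theorem}\label{staudt}
We have $U_p=S_p\cap\Gamma$ for all $p\in X$. Consequently, a bijection between two special Moufang sets whose root groups have no involutions is an isomorphism if and only if it preserves harmonic quadruples.
\end{theorem}
\begin{proof}
We may assume that $p=\infty$. By Lemma~\ref{twosided}, $U_\infty\leq S_\infty\cap\Gamma$, with equality if $U$ is abelian. Suppose that $U$ is not abelian and that $\lambda_b\alpha_c\in\Gamma$. Then $\lambda_b\in\Gamma$, so $b=0$ by Proposition~\ref{key}. This proves the first claim.

Both $S_p$ and $\Gamma$ are defined in terms of harmonic quadruples, so a bijection preserving these quadruples carries root groups to root groups. Conversely, $(p,q;r,s)$ is harmonic if and only if the element of $U_p$ mapping $q$ to $r$ maps $s$ to $q$. This condition is preserved by isomorphisms.
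\end{proof}

\begin{corollary}\label{criterion}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $U$ is abelian;
\item the map $x\mapsto-x$ preserves harmonic quadruples;
\item some non-trivial left translation preserves harmonic quadruples.
\end{enumerate}
\end{corollary}
\begin{proof}
If $U$ is abelian, then $\iota$ normalizes $U_\infty$ and commutes with $\tau$. It is then an automorphism of $\M$, so (a) implies (b). Since $\lambda_{-a}=\alpha_a^\iota$, (b) implies (c). Finally, (c) implies (a) by Proposition~\ref{key}.
\end{proof}

\section{Translating harmonic quadruples}\label{sec:local}

We now show that condition (c) of Corollary~\ref{criterion} always holds locally. For a quadruple $Q$ of points of $U$, we set
\[
W(Q)=\langle d-e\mid d,e\in Q\rangle\leq U.
\]
Expressions such as $c+Q$ and $c-Q$ are understood entrywise.

\begin{proposition}\label{local}
If $Q$ is a harmonic quadruple of points of $U$, then $w+Q$ is harmonic for all $w\in W(Q)$.
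\end{proposition}
\begin{proof}
Let $d,e\in Q$. By Lemma~\ref{own}, $d-Q+d$ is harmonic. Right translations belong to $G$, so $d-Q$ is harmonic as well. We apply the same argument to the quadruple $d-Q$ and its point $d-e$. This shows that
\[
(d-e)-(d-Q)=d-e+Q-d
\]
is harmonic, and hence so is $d-e+Q$.

Suppose now that $w+Q$ is harmonic for some $w\in U$. We apply the previous paragraph to $w+Q$ and its points $w+d$ and $w+e$. We find that
\[
(w+d-e-w)+(w+Q)=w+d-e+Q
\]
is harmonic. The generating set of $W(Q)$ is closed under inversion, so the claim follows by induction on the word length.
\end{proof}

\begin{theorem}\label{monster}
If every proper subgroup of $U$ is locally cyclic, then $U$ is abelian.
\end{theorem}
\begin{proof}
Let $Q$ be harmonic and let $c\in U$. By Corollary~\ref{criterion}, it suffices to show that $Q\lambda_c$ is harmonic. If $\infty\in Q$, this is Lemma~\ref{own}. If $Q$ lies in $U$ and $W(Q)=U$, it is Proposition~\ref{local}.

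In the remaining case, the finitely generated group $W(Q)$ is cyclic, say $W(Q)=\langle a\rangle$. Then $Q=(a\cdot s_i+d)_{i=1}^4$ for some $d\in U$ and $s_i\in F_a$. By Lemma~\ref{circle}, the $s_i$ have cross ratio $-1$. Setting $b=c+a-c$, we get
\[
c+Q=(b\cdot s_i+c+d)_{i=1}^4.
\]
This is a right translate of a quadruple of $C_b$ with cross ratio $-1$, so it is harmonic.
\end{proof}

\begin{remark}
By Theorem~\ref{known}(iii), the assumption that $U$ has no involutions can be dropped from Theorem~\ref{monster}. The full conjecture is equivalent to the assertion that Proposition~\ref{local} holds for all $w\in U$. We do not know whether this is the case.
\end{remark}

\section{Elements of prime order}\label{sec:prime}

In this section, $a\in U^*$ has prime order $p\geq5$, and we use Notation~\ref{fix}. We set
\[
L=\langle\alpha,\beta\rangle=\langle\alpha,\mu\rangle,\qquad
\Sigma=\langle\sigma,\hat\sigma\rangle,\qquad
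\Lambda=\langle\kappa,\hat\kappa\rangle.
\]
So $\Lambda$ is generated by an inner automorphism of $U_\infty$ and an inner automorphism of $U_0$, both viewed as permutations of $X$.

We use Schur's theorem that, for $p\geq5$, the perfect central extensions of $\PSL_2(p)$ are $\PSL_2(p)$ and $\SL_2(p)$. The following lemma is known; see \cite[Chapter~I, \S5]{T}.

\begin{lemma}\label{L}
The group $L$ is isomorphic to $\PSL_2(p)$ or $\SL_2(p)$. It contains an element $h\in H$ with $ah=a\cdot4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{scalars}, $h=\mu_a^{-1}\mu_{a\cdot2}$ lies in $L$ and maps $a$ to $a\cdot4$. Hence $\alpha^3\in[L,L]$, so $L$ is perfect. The group $L$ induces $\PSL_2(p)$ on $C_a$. An element of the kernel lies in $H$ and fixes $a$, so it commutes with $\alpha$ and $\mu$. The claim now follows from Schur's theorem.
\end{proof}

\begin{theorem}\label{product}
We have $E=\Sigma\times\Lambda$ with $\Sigma\cong\PSL_2(p)$. If $U$ is abelian, then $\Lambda=1$. Otherwise, $\Lambda$ is isomorphic to $\PSL_2(p)$ or $\SL_2(p)$, and its center is generated by $\mu_a^2$.
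\end{theorem}
\begin{proof}
We have $[\kappa,\sigma]=1=[\hat\kappa,\hat\sigma]$, so $\Sigma$ and $\Lambda$ commute by \eqref{rel2}. All four generators have order dividing $p$, so we can take their square roots in the cyclic groups they generate. Then
\[
\alpha=\sigma^{1/2}\kappa^{1/2},\qquad
\alpha'=\sigma^{-1/2}\kappa^{1/2},\qquad
\beta=\hat\sigma^{1/2}\hat\kappa^{1/2}.
\]
Hence $E=\Sigma\Lambda=L\Lambda=L\Sigma$, and both $\Sigma$ and $\Lambda$ are normal in $E$.

Every element of $E$ induces an inner automorphism on $\Lambda$. The element $h$ of Lemma~\ref{L} satisfies $\kappa^h=\kappa^4$, so $\kappa^3\in[\Lambda,\Lambda]$. It follows that $\Lambda$ is perfect, and the same argument applies to $\Sigma$. The intersection $\Sigma\cap\Lambda$ is central in both groups. The quotients of $\Lambda$ and $\Sigma$ by it are $E/\Sigma$ and $E/\Lambda$, which are images of $L$. By Lemma~\ref{L} and Schur's theorem, each of $\Sigma$ and $\Lambda$ is therefore trivial, $\PSL_2(p)$ or $\SL_2(p)$.

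The group $\Lambda$ fixes $C_a$ pointwise, so $\Sigma$ induces $\PSL_2(p)$ on $C_a$. Write $\mu=jw$ with
\[
j=\sigma^{1/2}\hat\sigma^{1/2}\sigma^{1/2}\in\Sigma,\qquad
w=\kappa^{1/2}\hat\kappa^{1/2}\kappa^{1/2}\in\Lambda.
\]
The map $\iota$ centralizes $\mu$, $\kappa$ and $\hat\kappa$, so it centralizes $j=\mu w^{-1}$. On the other hand, it inverts $\sigma$ and $\hat\sigma$, so it inverts $j$. Hence $j$ is an involution acting non-trivially on $C_a$. Since the only involution of $\SL_2(p)$ is central, we get $\Sigma\cong\PSL_2(p)$. In particular, $\Sigma\cap\Lambda=1$ and $z=w^2$.

We have $\Lambda=1$ if and only if $a$ is central in $U$. By Theorem~\ref{known}(v), this happens if and only if $U$ is abelian. If $\Lambda\neq1$, then the projection $L\to\Lambda$ is surjective and induces an isomorphism modulo the centers. It maps $\mu$ to $w$, so $w$ is not central in $\Lambda$, whereas $w^2=z$ is. Therefore $z$ generates the center of $\Lambda$.
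\end{proof}

\begin{corollary}
Suppose that $U$ contains an element $a$ of prime order $p\geq5$. If $\langle\kappa_a,\kappa_a^{\mu_a}\rangle$ is solvable, then $U$ is abelian.
\end{corollary}

\end{document}
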